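\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}

\title{An elementary proof of the central limit theorem in the Random
Connection Model for higher-dimensional simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

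\begin{abstract}
The Random Connection Model extends from graphs to simplicial complexes with
marked vertices. Pabst proved that weakly stabilizing functionals of this model,
among them the Betti numbers, obey a central limit theorem, and that the
asymptotic variance is positive unless the limiting cost of adding a vertex
vanishes. We give a short proof of the whole statement. Its core is a two-sided
variance bound, obtained by cutting the window into cells and varying the Poisson
number of points in a single cell. This bound replaces the exact variance formula
and the analysis of birth times on which the earlier proofs rest.
\end{abstract}

\noindent{\small\textbf{MSC:} 60F05, 60D05, 60G55}

\section{Introduction}

Random graphs describe systems whose constituents interact in pairs, and random
simplicial complexes also record the interactions of larger groups. A basic
spatial example is the \emph{Random Connection Model (RCM)} \cite{Penrose}, in
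which the points of a Poisson process are joined independently, with
probabilities depending on their positions. Pabst \cite{PabstEuler} extended it to
a simplicial complex, built one dimension at a time: each simplex whose proper
faces are all present is added with a probability given by a connection function.
In \cite{Pabst} he proved a central limit theorem (CLT) for weakly stabilizing
functionals of this complex in the marked stationary case, and deduced CLTs for
the Betti numbers of the complex and of the Boolean model. The purpose of this
paper is to give a simpler proof of his theorem.

CLTs under weak stabilization go back to Penrose and Yukich \cite{PY}, who treated
functionals of a Poisson process with the martingale CLT. Trinh \cite{Trinh} found
a shorter argument. He compares the functional with a sum over independent cubes
and bounds the error by the Poincar\'e inequality for Poisson processes. That
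argument does not address the positivity of the variance, and it does not apply
directly to the RCM, whose edges carry randomness of their own. Can and Trinh
\cite{CanTrinh} settled both points for graphs, and \cite{Pabst} adapts their
method to marked complexes. These two papers remain the references in recent
applications such as \cite{HNOS}, and we know of no simpler proof of the full
statement.

Following Last, Nestmann and Schulte \cite{LNS}, both papers encode the model by a
Poisson process whose points carry birth times and infinite arrays of uniform
variables. They import an exact variance formula for Poisson functionals, which
has to be adapted because inserting a point changes how the arrays are read. They
then construct a limiting add-one cost $Z_t$ for each birth time $t\in[0,1]$ and
express the asymptotic variance as an integral over $t$ involving conditional
expectations of $Z_t$. Positivity comes from a proof, in several steps, that the
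integrand is continuous at $t=1$. Square integrability of the functional takes a
separate truncation argument. In \cite{Pabst} this is the content of Lemmas~4.1,
4.2, 5.4 and~5.5, Remark~5.2, Proposition~5.3 and the proof of Lemma~2.2.

We replace all of these steps by Proposition~\ref{Prop:Variance}. Partition the
window into cells, give each cell an infinite i.i.d.\ supply of points, and use the
first $N_i$ points of cell $i$, where $N_i$ is Poisson distributed. Adding a vertex
then just means passing from $N_i$ to $N_i+1$, and variance estimates reduce to two
inequalities for one Poisson variable. A single cell gives square integrability,
small cells give the Poincar\'e inequality, and large cells give positivity. The
only fact about Poisson processes that enters is their construction from Poisson
numbers of i.i.d.\ points, and the only CLT we quote is the one for i.i.d.\
summands.

Several ingredients are borrowed. The passage from the Poincar\'e inequality to the
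convergence of the variance and to the normal limit in Section~\ref{Sec:CLT} is
Trinh's argument \cite{Trinh}, which we give in full. Lemma~\ref{Lem:Independent}
is classical. Its upper bound is the Efron--Stein inequality \cite{ES,Steele}, and
its lower bound is Bessel's inequality, used to obtain variances of volume order by
Wehr and Aizenman \cite{WA}. Deriving a Poisson Poincar\'e inequality from the
Efron--Stein inequality is also a known idea; see \cite{HR}, where the process is
split into thin layers instead of cells. Our contribution is the reduction of both
variance bounds to the count in one cell, and the resulting proof of positivity.
Other general lower bounds for Poisson functionals ask for a nonzero mean effect of
inserting points \cite{LPS} or for control of second differences \cite{ST}. Neither
is assumed here.

Section~\ref{Sec:Main} contains the statements and Section~\ref{Sec:Pre} two
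elementary lemmas. The variance bounds are derived in Section~\ref{Sec:Model}. We
prove the CLT in Section~\ref{Sec:CLT} and positivity in
Section~\ref{Sec:Positivity}. Section~\ref{Sec:Betti}, which the main theorem does
not use, recovers the applications to Betti numbers.

\section{Main results}\label{Sec:Main}

Fix $d,\alpha\in\N$, an intensity $\gamma>0$ and a Borel space $\A$ with a
probability measure $\Theta$. For $1\le j\le\alpha$ let
$\varphi_j:(\R^d\times\A)^{j+1}\to[0,1]$ be measurable, symmetric and invariant
under a common translation of the Euclidean components. Given a countable vertex
set $S\subset\R^d\times\A$, attach independent uniform \emph{labels}
$u_\rho\in[0,1]$ to its finite subsets $\rho$. The random complex on $S$ consists of
the sets $\tau\subseteq S$ with $1\le\#\tau\le\alpha+1$ such that
\begin{equation}\label{Rule}
u_\rho\le\varphi_{\#\rho-1}(\rho)
\qquad\text{for all }\rho\subseteq\tau\text{ with }\#\rho\ge2 .
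\end{equation}
Let $\Phi$ be a Poisson process on $\R^d\times\A$ with intensity measure
$\gamma\dd x\,\Theta(\mathrm{d}a)$, and let $V\sim\Theta$ be independent of $\Phi$.
We write $\Delta$ for the random complex on $\Phi$ and $\Delta^x$ for the one on
$\Phi\cup\{(x,V)\}$.

For a complex $K$ and $W\subseteq\R^d$, let $K_W$ be the subcomplex induced by the
vertices in $W\times\A$. A \emph{functional} is a measurable real function $f$ of
finite complexes. Its difference operator, or add-one cost, is
\[
\Lambda_x f(\Delta_W):=f(\Delta^x_W)-f(\Delta^x_{W\setminus\{x\}}).
\]
Cubes are sets $y+[0,s)^d$, and $W_n\to\R^d$ means that each bounded set lies in
all but finitely many $W_n$. We denote volume by $|\cdot|$, variance by $\V$ and the
$L^2$-norm by $\norm{\cdot}$.

\begin{Def}[Weakly stabilizing functionals, {\cite[Definition~2.1]{Pabst}}]
A functional $f$ is weakly stabilizing if it is invariant under translations of the
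complex and there is a real random variable $Z$ such that
$\Lambda_\0 f(\Delta_{W_n})\to Z$ in probability along every sequence of cubes
$W_n\to\R^d$. It satisfies the moment condition if, for some $\varepsilon>0$,
\begin{equation}\label{Moment}
\sup\big\{\E|\Lambda_\0 f(\Delta_W)|^{2+\varepsilon}:
W\text{ a cube},\ \0\in W\big\}<\infty .
\end{equation}
\end{Def}

We use only the following consequence of \eqref{Moment}:
\begin{equation}\label{UI}
\big\{(\Lambda_\0 f(\Delta_W))^2: W\text{ a cube},\ \0\in W\big\}
\quad\text{is uniformly integrable.}
\end{equation}
The next two statements therefore contain Lemma~2.2 and Theorem~2.3 of
\cite{Pabst}.

\begin{Lem}[Asymptotic variance]\label{Lem:AsymptoticVariance}
Let $f$ be weakly stabilizing and satisfy \eqref{UI}. Then $f(\Delta_W)\in L^2$ for
every cube $W$, and there is a constant $\sigma\in[0,\infty)$ with
$\V(f(\Delta_{W_n}))/|W_n|\to\sigma^2$ along every sequence of cubes $W_n\to\R^d$.
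\end{Lem}

\begin{Th}[CLT for weakly stabilizing functionals]\label{Th:CLT}
Under the same assumptions, along every sequence of cubes $W_n\to\R^d$,
\[
Y_n:=\frac{f(\Delta_{W_n})-\E f(\Delta_{W_n})}{\sqrt{|W_n|}}
\;\xrightarrow{d}\;\mathcal N(0,\sigma^2).
\]
Moreover, $\Prob(Z\ne0)>0$ implies $\sigma^2>0$.
\end{Th}

The proof neither uses nor reproduces the birth-time integral for $\sigma^2$ in
\cite[Lemma~5.4]{Pabst}. It gives instead the explicit lower bound
\eqref{SigmaLower}.

\section{Preliminaries}\label{Sec:Pre}

The first lemma separates the contributions of independent inputs to a variance.

\begin{Lem}\label{Lem:Independent}
Let $F\in L^2$ be a function of independent random elements $\xi_1,\dots,\xi_m$, and
for each $i$ let $F_i\in L^2$ be a function of $(\xi_l)_{l\ne i}$. Then
\[
\sum_{i=1}^m\V\big(\E[F\mid\xi_i]\big)\;\le\;\V(F)\;\le\;
\sum_{i=1}^m\norm{F-F_i}^2 .
\]
\end{Lem}

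\begin{proof}
The operators
$P_i:=\E[\,\cdot\mid\xi_1,\dots,\xi_i]-\E[\,\cdot\mid\xi_1,\dots,\xi_{i-1}]$ are
orthogonal projections with mutually orthogonal ranges, and
$\V(F)=\sum_i\norm{P_iF}^2$. By independence,
$\E[P_iF\mid\xi_i]=\E[F\mid\xi_i]-\E F$ and $P_iF_i=0$. Hence
$\V(\E[F\mid\xi_i])\le\norm{P_iF}^2\le\norm{F-F_i}^2$.
\end{proof}

The second lemma will estimate the individual terms on both sides.

\begin{Lem}\label{Lem:Poisson}
Let $N$ be Poisson distributed with mean $\lambda>0$, and let $(a_k)_{k\ge0}$ be a
real random sequence independent of $N$. Then
\begin{enumerate}
\item[$\mathrm{(i)}$]
$\norm{a_N-a_0}^2\le\lambda e^{\lambda}\,\norm{a_{N+1}-a_N}^2$,
\item[$\mathrm{(ii)}$]
$\E|a_{N+1}-a_N|\le3\norm{a_N}$, provided that $\lambda\ge1$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both parts use the identity $\E[Nh(N)]=\lambda\,\E h(N+1)$ for $h\ge0$. It gives
\[
\E\big[N\1\{N>k\}\big]=\lambda\,\Prob(N\ge k)\le\lambda\,\E\binom Nk
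=\lambda\,\frac{\lambda^k}{k!}=\lambda e^\lambda\,\Prob(N=k),
\]
so (i) follows by taking expectations in the Cauchy--Schwarz bound
$(a_N-a_0)^2\le\sum_{k\ge0}N\1\{N>k\}(a_{k+1}-a_k)^2$. It also gives
\[
\E|a_{N+1}|=\lambda^{-1}\E\big[N|a_N|\big]\le\lambda^{-1}\norm N\,\norm{a_N}
=\sqrt{1+1/\lambda}\;\norm{a_N},
\]
and adding $\E|a_N|\le\norm{a_N}$ proves (ii).
\end{proof}

\section{The RCM in a partitioned window}\label{Sec:Model}

\subsection{Construction of the model}

Our description of the model agrees in law with \cite[Section~4.1]{Pabst}. There a
label is an entry of an i.i.d.\ uniform array attached to one of the vertices. The
choice of the entry does not depend on the values in the arrays, and distinct
simplices receive distinct entries. So the labels are independent and uniform given
the vertices, and the complex called $\Delta^{(\0,V,1,U)}$ there is a version of
$\Delta^\0$. For variance estimates we may use any construction with the right law,
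and we choose the following one.

Partition a cube $W$ into Borel sets $B_1,\dots,B_m$ of positive volume, called
\emph{cells}, and put $\lambda_i:=\gamma|B_i|$. Take, all independent,
\begin{itemize}
\item Poisson variables $N_i$ with means $\lambda_i$, for $1\le i\le m$;
\item points $X_{i,j}$, $j\in\N$, with law $\mathrm{Unif}(B_i)\otimes\Theta$, for
$1\le i\le m$;
\item uniform variables $U_I\in[0,1]$, for the nonempty finite sets
$I\subset\{1,\dots,m\}\times\N$.
\end{itemize}
For $\mathbf k\in\N_0^m$ let $K(\mathbf k)$ be the complex given by \eqref{Rule} on
the points $X_{i,j}$ with $j\le k_i$, where $\{X_{i,j}:(i,j)\in I\}$ has the label
$U_I$. Write $\mathbf N=(N_1,\dots,N_m)$, and $\mathbf e_i$ for the $i$-th unit
vector. Finally, let $\xi_i$ consist of $N_i$, the sequence $(X_{i,j})_{j\in\N}$, and
those $U_I$ for which $i$ is the largest cell number occurring in $I$. The $\xi_i$
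are independent, and the construction has three properties.
\begin{enumerate}
\item[(a)] $K(\mathbf N)$ has the law of $\Delta_W$. Indeed, its vertices form a
Poisson process on $W\times\A$ by the usual construction \cite[Chapter~3]{LP}, and
the labels are independent of them.
\item[(b)] The pair $(K(\mathbf N+\mathbf e_i),K(\mathbf N))$ has the law of
$(\Delta^x_W,\Delta^x_{W\setminus\{x\}})$ with $x$ drawn uniformly from $B_i$.
Indeed, given $\mathbf N$ and the points already in use, $X_{i,N_i+1}$ has law
$\mathrm{Unif}(B_i)\otimes\Theta$.
\item[(c)] The complexes $K(\mathbf N)_{B_i}$ and $K(\mathbf N+\mathbf e_i)_{B_i}$
are functions of $\xi_i$. The complex $K(\mathbf N-N_i\mathbf e_i)$ is a function of
$(\xi_l)_{l\ne i}$, because each label in $\xi_i$ involves a point of cell $i$.
\end{enumerate}
By (a) and (c), the complexes $\Delta_{B_1},\dots,\Delta_{B_m}$ are independent.

\subsection{Difference operator and variance bounds}

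The following proposition requires neither stabilization nor translation
invariance.

\begin{Prop}\label{Prop:Variance}
Let $W$ be a cube and $g$ a functional with
$J:=\gamma\int_W\norm{\Lambda_xg(\Delta_W)}^2\dd x<\infty$. Then $g(\Delta_W)\in L^2$
and
\begin{equation}\label{Upper}
\V(g(\Delta_W))\le J .
\end{equation}
Moreover, for every partition of $W$ into cells,
\begin{equation}\label{Lower}
\V(g(\Delta_W))\ge\frac19\sum_{i:\,\gamma|B_i|\ge1}
\bigg(\frac1{|B_i|}\int_{B_i}
\E\big[\Lambda_xg(\Delta_W)\,\sgn\Lambda_xg(\Delta_{B_i})\big]\dd x\bigg)^2 .
\end{equation}
\end{Prop}

\begin{proof}
Fix a partition and put $F:=g(K(\mathbf N))$, which has the law of $g(\Delta_W)$ by
(a). Let $F_{i,k}$ be the value obtained when $N_i$ is replaced by $k\in\N_0$. The
sequence $(F_{i,k})_{k}$ is independent of $N_i$, and $F=F_{i,N_i}$. By (b), the
increments $D_i:=F_{i,N_i+1}-F_{i,N_i}$ satisfy $\sum_i\lambda_i\norm{D_i}^2=J$.

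\emph{Upper bound.} Lemma~\ref{Lem:Poisson}\,(i) yields
\[
\sum_{i=1}^m\norm{F-F_{i,0}}^2\le e^{\max_i\lambda_i}\,J .
\]
For the partition with one cell, $F_{1,0}=g(\emptyset)$ is a constant, so
$g(\Delta_W)\in L^2$. For any partition, $F_{i,0}$ is a function of
$(\xi_l)_{l\neq i}$ by (c), so Lemma~\ref{Lem:Independent} gives
$\V(g(\Delta_W))\le e^{\max_i\lambda_i}J$. As the cells can be made arbitrarily
small, \eqref{Upper} follows.

\emph{Lower bound.} Fix $i$ with $\lambda_i\ge1$. Each $F_{i,k}$ is integrable, since
$\Prob(N_i=k)\,\E|F_{i,k}|\le\E|F|$. Put $a_k:=\E[F_{i,k}\mid\xi_i]-\E F$. This
conditional expectation integrates out $(\xi_l)_{l\ne i}$ and leaves a function of
the points and labels in $\xi_i$, so $(a_k)_k$ is independent of $N_i$. Since $N_i$
is a function of $\xi_i$,
\[
a_{N_i}=\E[F\mid\xi_i]-\E F,\qquad a_{N_i+1}-a_{N_i}=\E[D_i\mid\xi_i].
\]
Let $s_i:=\sgn\big(g(K(\mathbf N+\mathbf e_i)_{B_i})-g(K(\mathbf N)_{B_i})\big)$. By
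(b), the average over $B_i$ in \eqref{Lower} equals $\E[s_iD_i]$. By (c), $s_i$ is a
function of $\xi_i$. Hence Lemma~\ref{Lem:Poisson}\,(ii) gives
\[
\big|\E[s_iD_i]\big|\le\E\big|\E[D_i\mid\xi_i]\big|
\le3\,\V\big(\E[F\mid\xi_i]\big)^{1/2}.
\]
Now square, sum over these $i$ and apply Lemma~\ref{Lem:Independent}.
\end{proof}

\section{Proof of the CLT}\label{Sec:CLT}

In this section and the next, $f$ is weakly stabilizing and satisfies \eqref{UI}.
Translating $\Delta^x$ by $-x$ gives a complex with the law of $\Delta^\0$. Thus, for
cubes $W$ and $G$,
\begin{equation}\label{Shift}
\big(\Lambda_xf(\Delta_W),\Lambda_xf(\Delta_G)\big)\overset{d}{=}
\big(\Lambda_\0f(\Delta_{W-x}),\Lambda_\0f(\Delta_{G-x})\big).
\end{equation}
Together with \eqref{UI}, this provides $M<\infty$ with
$\norm{\Lambda_xf(\Delta_W)}\le M$ for all cubes $W$ and $x\in W$. In particular
$f(\Delta_W)\in L^2$, by Proposition~\ref{Prop:Variance}. Stabilization enters only
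through the next lemma.

\begin{Lem}\label{Lem:Stabilization}
There are numbers $\varepsilon_L$, $L>0$, with $\varepsilon_L\to0$ as $L\to\infty$,
such that for every cube $G$ of side length $L$ and every cube $W\supseteq G$,
\[
\frac1{|G|}\int_G\norm{\Lambda_xf(\Delta_W)-\Lambda_xf(\Delta_G)}^2\dd x
\le4\varepsilon_L^2,
\qquad
\frac1{|G|}\int_G\E|\Lambda_xf(\Delta_G)|\dd x\ge\E|Z|-\varepsilon_L .
\]
\end{Lem}

\begin{proof}
By \eqref{UI}, the convergence $\Lambda_\0f(\Delta_{W_n})\to Z$ holds in $L^2$ along
every sequence of cubes $W_n\to\R^d$, and $\norm Z\le M$. The function
\[
\omega(r):=\sup\big\{\norm{\Lambda_\0f(\Delta_W)-Z}:
W\text{ a cube},\ \0\in W,\ \operatorname{dist}(\0,\partial W)\ge r\big\},
\qquad r\ge0,
\]
is nonincreasing and at most $2M$. It tends to $0$ as $r\to\infty$, for otherwise we
could select cubes $W_n\to\R^d$ along which the $L^2$-convergence fails. With
$Q:=[0,1)^d$, define $\varepsilon_L\geq0$ by
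\[
\varepsilon_L^2:=\frac1{|G|}\int_G\omega\big(\operatorname{dist}(x,\partial G)\big)^2\dd x
=\int_Q\omega\big(L\operatorname{dist}(y,\partial Q)\big)^2\dd y .
\]
Then $\varepsilon_L\to0$ by bounded convergence. For $x\in G\subseteq W$, both entries
on the right of \eqref{Shift} are within $\omega(\operatorname{dist}(x,\partial G))$
of $Z$ in $L^2$. The two claims follow from the triangle inequality and averaging
over $x$, using Cauchy--Schwarz for the second.
\end{proof}

We now compare $Y_n$ with an i.i.d.\ sum, as in \cite{Trinh}. Fix cubes
$W_n\to\R^d$, with side lengths $\ell_n\to\infty$, and fix $L>0$. Split $W_n$ into
$m_n:=\lfloor\ell_n/L\rfloor^d$ cubes $G_1,\dots,G_{m_n}$ of side length $L$ and a
remainder $R_n$, which is empty or has positive volume. Then $m_nL^d/|W_n|\to1$ and
$|R_n|/|W_n|\to0$. Put
\[
S_{n,L}:=\frac1{\sqrt{|W_n|}}\sum_{i=1}^{m_n}
\big(f(\Delta_{G_i})-\E f(\Delta_{G_i})\big),
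\qquad
\sigma_L:=\sqrt{L^{-d}\,\V\big(f(\Delta_{[0,L)^d})\big)} .
\]
The summands are i.i.d.\ and square integrable. So, by the classical CLT,
\begin{equation}\label{IID}
\norm{S_{n,L}}\to\sigma_L\quad\text{and}\quad
S_{n,L}\xrightarrow{d}\mathcal N(0,\sigma_L^2)\qquad\text{as }n\to\infty .
\end{equation}
Apply \eqref{Upper} to $g(K):=f(K)-\sum_if(K_{G_i})$. Its add-one cost
$\Lambda_xg(\Delta_{W_n})$ equals $\Lambda_xf(\Delta_{W_n})-\Lambda_xf(\Delta_{G_i})$
for $x\in G_i$, and $\Lambda_xf(\Delta_{W_n})$ for $x\in R_n$.
Lemma~\ref{Lem:Stabilization} therefore gives
$\norm{Y_n-S_{n,L}}^2\le4\gamma\varepsilon_L^2+\gamma M^2|R_n|/|W_n|$, whence
\begin{equation}\label{Approx}
\limsup_{n\to\infty}\norm{Y_n-S_{n,L}}\le\delta_L:=2\sqrt\gamma\,\varepsilon_L .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{Lem:AsymptoticVariance}]
By \eqref{IID} and \eqref{Approx}, the upper and lower limits of $\norm{Y_n}$ both
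lie within $\delta_L$ of $\sigma_L$, for every $L$. Since $\delta_L\to0$, they have a
common finite value $\sigma$, and $\sigma=\lim_{L\to\infty}\sigma_L$. In particular,
$\sigma$ does not depend on the sequence $(W_n)$.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem~\ref{Th:CLT}]
For $t\in\R$ we have
$|\E e^{\mathrm itY_n}-\E e^{\mathrm itS_{n,L}}|\le|t|\,\norm{Y_n-S_{n,L}}$. Hence
\eqref{IID} and \eqref{Approx} imply
\[
\limsup_{n\to\infty}\big|\E e^{\mathrm itY_n}-e^{-\sigma^2t^2/2}\big|
\le|t|\,\delta_L+\big|e^{-\sigma_L^2t^2/2}-e^{-\sigma^2t^2/2}\big| .
\]
The right-hand side tends to $0$ as $L\to\infty$, and L\'evy's continuity theorem
applies.
\end{proof}

\section{Positivity of the asymptotic variance}\label{Sec:Positivity}

In a large cell, the sign of the add-one cost can be predicted from the cell alone.
This is what makes \eqref{Lower} effective even when $\E Z=0$.

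\begin{proof}[Proof of the positivity in Theorem~\ref{Th:CLT}]
Suppose that $\Prob(Z\ne0)>0$, and fix $L$ with $\gamma L^d\ge1$ and
$3\varepsilon_L<\E|Z|$. Since $b\sgn a\ge|a|-|b-a|$ for real $a,b$,
Lemma~\ref{Lem:Stabilization} and Cauchy--Schwarz show that, for every $i\le m_n$,
\[
\frac1{|G_i|}\int_{G_i}
\E\big[\Lambda_xf(\Delta_{W_n})\,\sgn\Lambda_xf(\Delta_{G_i})\big]\dd x
\ge\E|Z|-3\varepsilon_L>0 .
\]
Apply \eqref{Lower} to $f$ with the cells $G_1,\dots,G_{m_n}$ and, if it is nonempty,
$R_n$. This gives $\V(f(\Delta_{W_n}))\ge m_n(\E|Z|-3\varepsilon_L)^2/9$. Dividing by
$|W_n|$ and letting $n\to\infty$, we obtain
\begin{equation}\label{SigmaLower}
\sigma^2\ge\frac{(\E|Z|-3\varepsilon_L)^2}{9L^d}>0 .
\end{equation}
This completes the proof of Theorem~\ref{Th:CLT}.
\end{proof}

\section{Application to Betti numbers and the Boolean model}\label{Sec:Betti}

We close by checking the hypotheses for the principal example of \cite{Pabst}, using
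the monotonicity argument of \cite{HST,CanTrinh}. Let $\beta_p$, $p\in\N_0$, be the
$p$-th Betti number over $\mathbb Z_2$, and put
\[
\pi(a):=\gamma\int_{\R^d}\int_\A\varphi_1\big((\0,a),(y,b)\big)\,
\Theta(\mathrm db)\dd y,\qquad a\in\A .
\]

\begin{Cor}\label{Cor:Betti}
If $\E[\pi(V)^{2(p+1)}]<\infty$, then Lemma~\ref{Lem:AsymptoticVariance} and
Theorem~\ref{Th:CLT} apply to $f=\beta_p$.
\end{Cor}

\begin{proof}
Let $\kappa$ be the number of neighbors of $v:=(\0,V)$ in $\Delta^\0$. Given $V$, it
is Poisson distributed with mean $\pi(V)$, by thinning. Hence
$(1+\kappa)^{p+1}\in L^2$.

Let $n_q$ denote the number of $q$-simplices of a complex and $z_q$ the dimension of
its space of $q$-cycles. These functionals are translation invariant, and
$\beta_p=z_p+z_{p+1}-n_{p+1}$ by rank--nullity. For a cube $W\ni\0$, the cost
$\Lambda_\0n_q(\Delta_W)$ counts the $q$-simplices of $\Delta_W^\0$ that contain $v$.
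Consider the linear map that deletes from a $q$-cycle of $\Delta^\0_W$ all simplices
not containing $v$. Its kernel consists of the $q$-cycles of
$\Delta^\0_{W\setminus\{\0\}}$, so its image has dimension $\Lambda_\0z_q(\Delta_W)$.
Both costs are thus nondecreasing in $W$ and lie between $0$ and $\binom\kappa q$.
Along any sequence $W_n\to\R^d$ they converge almost surely to their suprema over
all cubes. So $\beta_p$ is weakly stabilizing, and \eqref{UI} follows from
$|\Lambda_\0\beta_p(\Delta_W)|\le3(1+\kappa)^{p+1}$.
\end{proof}

For the Boolean model, let $\A$ be the space of nonempty compact convex subsets of
$\R^d$, let $\alpha=p+1$, and let $\varphi_j$ be the indicator that the $j+1$ grains
$x_i+C_i$ have a common point. Then $\Delta_W$ is the $(p+1)$-skeleton of the nerve
of the grains $x+C$ with $(x,C)\in\Phi$ and $x\in W$. A finite union of compact
convex sets is homotopy equivalent to its nerve \cite[Section~III.2]{EH}, so
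$\beta_p(\Delta_W)$ is the $p$-th Betti number of the union of these grains. Here
$\pi(C)=\gamma\int|C-C'|\,\Theta(\mathrm dC')$ with
$C-C':=\{c-c':c\in C,\,c'\in C'\}$. By Jensen's inequality and
Corollary~\ref{Cor:Betti}, this Betti number satisfies the CLT whenever
\[
\iint|C-C'|^{2(p+1)}\,\Theta(\mathrm dC)\,\Theta(\mathrm dC')<\infty .
\]
In \cite{Pabst} both applications are stated with the exponent $3(p+1)$. The
improvement is due only to verifying \eqref{UI} by domination instead of bounding a
third moment.

\end{document}
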